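\documentclass[a4paper,reqno]{amsart}

\usepackage{amsthm,amssymb,amsmath,cite}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ov}{\overline}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\hl}{\hat{\lambda}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Ret}{Ret}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
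\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{convention}{Convention}

\numberwithin{equation}{section}

\subjclass[2020]{16T25, 20B25, 20F16, 20F36}
\keywords{Yang--Baxter equation, set-theoretic solution, multipermutation solution, soluble skew brace, virtual braid group}

\begin{document}

\title[A trichotomy for solutions of the Yang--Baxter equation]
{A trichotomy for set-theoretic solutions of the Yang--Baxter equation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $(X,r)$ be a bijective non-degenerate set-theoretic solution of the Yang--Baxter equation, and let $Q_n$ be the group
of permutations of $X^n$ generated by its $R$-matrices $R_{ij}$. We prove that $(X,r)$ is a multipermutation solution
if and only if the groups $Q_n$ are solvable of bounded derived length, and that otherwise they satisfy no common law.
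Neither finiteness nor involutivity is assumed.

For finite $X$ we show that the largest order of a composition factor of $Q_n$ is either bounded, or $2^{\Theta(n^2)}$,
or $2^{2^{\Theta(n)}}$. The first case occurs exactly for multipermutation solutions. The third occurs exactly when the
structure skew brace is not soluble, and then $Q_n$ has alternating composition factors of exponential degree.
It follows that the structure skew brace of a finite solution is soluble if and only if the solution is obtained
from a point by finitely many affine extensions.
\end{abstract}

\maketitle

\section*{Introduction}

A set-theoretic solution of the Yang--Baxter equation, in the sense of Drinfeld \cite{Dr}, consists of a non-empty set $X$
and a bijection $r$ of $X^2$ with
\[(r\times\id)(\id\times r)(r\times\id)=(\id\times r)(r\times\id)(\id\times r).\]
Put $r(x,y)=(\lambda_x(y),\rho_y(x))$. We only consider non-degenerate solutions, for which all $\lambda_x$ and $\rho_y$
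are permutations of $X$. Such a solution is usually studied through its structure group
\[G(X,r)=\gr(X\mid x\circ y=\lambda_x(y)\circ\rho_y(x)\text{ for all }x,y\in X),\]
the monoid $M(X,r)$ with the same presentation, and the permutation group $\GG(X,r)$, which is a quotient of $G(X,r)$.
Both groups are skew left braces \cite{GV,Ba1}.

The nilpotent objects of the theory are the multipermutation solutions of Etingof, Schedler and Soloviev \cite{ESS}.
They collapse to a point when one repeatedly identifies elements having the same maps $\lambda_x$ and $\rho_x$.
Among finite involutive solutions (those with $r^2=\id$) they can be recognized by group theory. By results of Jespers
and Okni\'nski \cite{JO} and of Bachiller, Ced\'o and Vendramin \cite{BCV}, they are the solutions with poly-$\Z$ structure
group. For diffuseness and the unique product property in this context see \cite{LV,Di}.

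Much less is known without involutivity, as is stressed in the survey \cite{Ve}. Ced\'o, Jespers, Kubat, Van Antwerpen
and Verwimp \cite{CJKVV}, extending work of Gateva-Ivanova and Cameron \cite{GIC}, proved that the structure group of any
multipermutation solution of level $m$ has derived length at most $m+1$. They also determined when the structure monoid
of a finite solution is Malcev nilpotent. Neither property characterizes multipermutation solutions. Indeed, every finite
involutive solution has a solvable structure group \cite{ESS}, and the solution in \cite[Example~3.11]{CJKVV} is irretractable
although its structure group is abelian and its structure monoid is Malcev nilpotent. The general criterion of
\cite[Theorem~4.13]{CJKVV} is of another kind: it transfers the retraction process from $X$ to $G(X,r)$.

One step beyond nilpotency lie the soluble skew braces of Ballester-Bolinches, Esteban-Romero, Jim\'enez-Seral and
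P\'erez-Calabuig \cite{BEJP}. These authors relate solubility of the skew brace $G(X,r)$ to decomposition properties
of $(X,r)$; see also the corrigendum \cite{BEJP2}.

In this paper we show that both classes of solutions are detected by one sequence of groups. Let
$R(x,y)=(\rho_y(x),\lambda_x(y))$ be the $R$-matrix of the solution, let $R_{ij}$ be the map applying $R$ to the $i$-th
and $j$-th coordinates of $X^n$, and put
\[Q_n(X,r)=\gr(R_{ij}:1\leq i,j\leq n,\ i\ne j)\subseteq\Sym(X^n).\]
The relations $R_{ij}R_{ik}R_{jk}=R_{jk}R_{ik}R_{ij}$, together with the commutation of generators having disjoint indices,
make this a quotient of the quasitriangular group of Bartholdi, Enriquez, Etingof and Rains \cite{BEER}, that is, of the
pure virtual braid group \cite{Bar}.

Our first main result, Theorem~\ref{thm:A}, holds for solutions of any cardinality. A solution is a multipermutation solution
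if and only if the groups $Q_n(X,r)$ are solvable of bounded derived length, and in the opposite case they satisfy no common
non-trivial law. If the level is $m\geq1$, then the largest derived length lies between $\log_2m$ and $m$.

Our second main result, Theorem~\ref{thm:B}, divides all finite solutions into three classes. Let $\mu_n$ be the largest
order of a composition factor of $Q_n(X,r)$. Then
\[\mu_n=\begin{cases}
O(1)&\text{if $(X,r)$ is a multipermutation solution,}\\
2^{\Theta(n^2)}&\text{if it is not, but the skew brace $\GG(X,r)$ is soluble,}\\
2^{2^{\Theta(n)}}&\text{if the skew brace $\GG(X,r)$ is not soluble.}
\end{cases}\]
In the second case the groups $\SL_k(\F_p)$, with $k$ proportional to $n$, occur as sections of $Q_n(X,r)$. In the third case
$R$ is universal for reversible computation: every permutation of $\{0,1\}^k$ is induced by a product of the maps $R_{ij}$ on
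$O(k)$ coordinates. Each of the three cases already occurs for involutive solutions. The gap between the last two yields a
description of solubility in terms of the solution alone: the skew brace $G(X,r)$ is soluble if and only if $(X,r)$ is
an iterated affine extension of a point (Corollary~\ref{cor:soluble}).

The closest earlier results of this kind concern racks. For conjugacy classes of finite simple groups, Roberts and Venkatesh
\cite{RV} found large alternating quotients of ordinary braid groups, and Mochon \cite{Mo} and Kuperberg and Samperton \cite{KS}
simulated circuits by braids. Bonatto and Stanovsk\'y \cite{BS} described the racks that are solvable in the sense of commutator
theory. Ordinary braid groups cannot serve our purpose, because their action on $X^n$ depends only on the derived rack of the
solution \cite{So}. For an involutive solution the pure braid group acts trivially.

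Section~\ref{sec1} collects the facts we need on solutions and skew braces. The first main result is proved in
Section~\ref{sec2}. In Section~\ref{sec3} we introduce affine extensions and bound $\mu_n$ from above. The lower bounds
are obtained in Section~\ref{sec4}, where we also indicate the ideas borrowed from reversible computation and universal
algebra. Section~\ref{sec5} contains the trichotomy, its consequences and examples.

\section{Preliminaries}\label{sec1}

We write $\gr(S)$ for the group generated by $S$. A section of a group is a quotient of one of its subgroups.

\begin{convention}
	A solution is a bijective non-degenerate set-theoretic solution of the Yang--Baxter equation.
\end{convention}

Let $(X,r)$ be a solution. Then so is $(X,r^{-1})$, and we write $r^{-1}(x,y)=(\hl_x(y),\hat\rho_y(x))$.
From $r^{-1}r=\id$ we get
\begin{equation}\label{eq:rho}
	\rho_y(x)=\hl_{\lambda_x(y)}^{-1}(x).
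\end{equation}
The permutation $R_{ij}$ of $X^n$ replaces $x_i$ by $\rho_{x_j}(x_i)$ and $x_j$ by $\lambda_{x_i}(x_j)$. The corresponding
permutation for $r^{-1}$ is $R_{ji}^{-1}$, and hence $Q_n(X,r)=Q_n(X,r^{-1})$. Clearly $Q_n(X,r)$ embeds in $Q_{n+1}(X,r)$,
and a surjective morphism of solutions induces an epimorphism of the groups $Q_n$. When convenient we number the
coordinates from $0$.

The retract $\Ret(X,r)$ is the quotient solution in which $x$ and $y$ are identified if $\lambda_x=\lambda_y$ and
$\rho_x=\rho_y$; see \cite[Lemma~4.1]{CJKVV}. One calls $(X,r)$ a multipermutation solution if $\Ret^m(X,r)$ is a
singleton for some $m\geq0$. The least such $m$ is its level.

A skew (left) brace is a set $C$ with two group operations satisfying $a\circ(b+c)=a\circ b-a+a\circ c$. The common identity
element is denoted by $0$ and the multiplicative inverse of $a$ by $a^{-1}$. The formulas
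\[\lambda_a(b)=-a+a\circ b,\qquad\hl_a(b)=a\circ b-a\]
define homomorphisms $\lambda,\hl\colon(C,\circ)\to\Aut(C,+)$. The map $\alpha_a=\hl_a\lambda_a^{-1}$ is the inner automorphism
$b\mapsto a+b-a$. The solution attached to $C$ is
\[r_C(a,b)=(\lambda_a(b),\lambda_a(b)^{-1}\circ a\circ b).\]
Its inverse is the solution attached to the opposite skew brace, in which the addition is reversed and $\lambda$ is replaced
by $\hl$. So the notation agrees with that for solutions.

An ideal of $C$ is a $\lambda$-invariant subset that is a normal subgroup for both operations. It is called abelian if
$a+b=b+a=a\circ b$ for all its elements $a,b$. An example is the socle
\[\Soc(C)=\{a\in C:\lambda_a=\hl_a=\id\}.\]
Put $\Soc_0(C)=0$ and $\Soc_{k+1}(C)/\Soc_k(C)=\Soc(C/\Soc_k(C))$. Following \cite{BEJP}, we call $C$ \emph{soluble} if
it has a chain of ideals
\begin{equation}\label{eq:series}
	0=I_0\subseteq I_1\subseteq\dotsb\subseteq I_t=C
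\end{equation}
such that each $I_j/I_{j-1}$ is an abelian ideal of $C/I_{j-1}$. The word solvable is reserved for groups. Quotients of
soluble skew braces are soluble. A characteristic subgroup of an abelian ideal is again an ideal. Hence, for finite $C$,
we may assume that the factors in \eqref{eq:series} have prime exponent.

We use the following facts about a solution $(X,r)$; see \cite[Section~1]{CJKVV}, in particular Lemma~1.3 and Remark~1.6 there.
The group $G=G(X,r)$ is a skew brace, both of its groups are generated by the image of $X$, and the natural map
$(X,r)\to(G,r_G)$ is a morphism of solutions. The maps $x\mapsto\lambda_x$ and $x\mapsto\hl_x$ extend to homomorphisms
$G\to\Sym(X)$, and $x\mapsto\rho_x$ extends to an anti-homomorphism. Moreover,
\begin{equation}\label{eq:kernel}
	\{a\in G:\lambda_a=\rho_a=\id_X\}=\{a\in G:\lambda_a=\hl_a=\id_X\},
\end{equation}
and this set is an ideal contained in $\Soc(G)$. The quotient by this ideal is the permutation skew brace
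\[B=\GG(X,r).\]
Thus $G$ is soluble if and only if $B$ is soluble, and $B$ is finite if $X$ is finite. We denote by $\ov x$ the image of
$x\in X$ in $B$. The permutations $\lambda_b,\hl_b,\rho_b$ of $X$ are defined for $b\in B$, and the map $x\mapsto\ov x$
intertwines them with the permutations of $B$ bearing the same names.

The group $(G,+)$ is the structure group of the derived solution $(x,y)\mapsto(y,\sigma_y(x))$, where
$\sigma_y=\lambda_y\hl_y^{-1}$, and every $\lambda_x$ is an automorphism of that solution \cite{So}, \cite[Section~1]{CJKVV}.
Therefore $x\mapsto\sigma_x^{-1}$ extends to a homomorphism $\alpha\colon(G,+)\to\Sym(X)$ with
$\lambda_a\alpha_b\lambda_a^{-1}=\alpha_{\lambda_a(b)}$. The map $a\mapsto\alpha_a\lambda_a$ is then multiplicative and
agrees with $\hl$ on $X$. So, for $a,b\in B$, we have in $\Sym(X)$
\begin{equation}\label{eq:alpha}
	\hl_a=\alpha_a\lambda_a,\qquad\alpha_{a+b}=\alpha_a\alpha_b,\qquad\lambda_a\alpha_b\lambda_a^{-1}=\alpha_{\lambda_a(b)}.
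\end{equation}
The same identities hold for the action of any skew brace on itself.

For a quotient $C$ of $B$, let $X_C$ be the image of $X$ in $C$. It generates both groups of $C$ and is invariant under
all $\lambda_a$ and $\hl_a$. With the restriction of $r_C$, it is a solution and a homomorphic image of $(X,r)$.
The next lemma is a form of the known link between retracts and socles (compare \cite[Section~4]{CJKVV}).

\begin{lemma}\label{lem:ret}
	For $k\geq0$ we have $\Ret^{k+1}(X,r)\cong X_{B/\Soc_k(B)}$. If $(X,r)$ is a multipermutation solution
	of level $m$, then $\Soc_m(B)=B$.
\end{lemma}

\begin{proof}
	By the definition of $B$ we have $\Ret(X,r)\cong X_B$. Let $C$ be a quotient of $B$ and let $y,z\in X_C$.
	By \eqref{eq:kernel}, applied to the solution $X_C$, these elements are identified in its retract if and only if
	$\lambda_y=\lambda_z$ and $\hl_y=\hl_z$ on $X_C$. Since $X_C$ generates $(C,+)$, this means that
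	$y^{-1}\circ z\in\Soc(C)$. Hence the retract of $X_C$ is $X_{C/\Soc(C)}$, and the first claim follows by induction.

	If $m=0$, then $B=0$. If $m\geq1$ and $C=B/\Soc_{m-1}(B)$, then $X_C$ is a singleton. All $\lambda_a$ and $\hl_a$
	fix this generator of $(C,+)$, and so $\Soc(C)=C$.
\end{proof}

\section{Solvability of $Q_n(X,r)$}\label{sec2}

In this section $X$ may be infinite. We first cover $Q_n(X,r)$ by a group that depends only on the permutation skew brace.

For a skew brace $C$, let $E(C)=(C,+)\rtimes_\lambda(C,\circ)$. By \eqref{eq:alpha}, the rule
$(a,b)\cdot z=\alpha_a\lambda_b(z)$ defines an action of $E(C)$ on $C$, and also an action of $E(B)$ on $X$.
In both, $(0,a)$ acts as $\lambda_a$ and $(a,a)$ acts as $\hl_a$. For $\xi\in C^n$ and $i\ne j$, put
$u=\lambda_{\xi_i}(\xi_j)$ and let $c_{ij}(\xi)\in E(C)^n$ have $(u,u)^{-1}$ in position $i$, $(0,\xi_i)$ in position $j$,
and the identity elsewhere. By \eqref{eq:rho},
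\begin{equation}\label{eq:cocycle}
	R_{ij}(\xi)=c_{ij}(\xi)\cdot\xi\quad(\xi\in C^n),\qquad R_{ij}(x)=c_{ij}(\ov x)\cdot x\quad(x\in X^n),
\end{equation}
where $C=B$ in the second formula. Let $\widetilde Q_n(C)$ be the group generated by the permutations
$(\xi,e)\mapsto(c_{ij}(\xi)\cdot\xi,c_{ij}(\xi)e)$ of $C^n\times E(C)^n$. An epimorphism of skew braces induces an
epimorphism of these groups.

\begin{lemma}\label{lem:cover}
	The following properties hold.
	\begin{enumerate}
		\item The kernel of $\widetilde Q_n(C)\to\widetilde Q_n(C/\Soc(C))$ embeds in a cartesian power of the abelian group $\Soc(C)$.
		\item $Q_n(X,r)$ is a quotient of $\widetilde Q_n(B)$.
	\end{enumerate}
\end{lemma}

\begin{proof}
	Every $q\in\widetilde Q_n(C)$ has the form $(\xi,e)\mapsto(c_q(\xi)\cdot\xi,c_q(\xi)e)$ for a unique map
	$c_q\colon C^n\to E(C)^n$, and
	\begin{equation}\label{eq:product}
		c_{qq'}(\xi)=c_q(c_{q'}(\xi)\cdot\xi)\,c_{q'}(\xi).
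	\end{equation}

	(1) If $q$ lies in the kernel, then $c_q$ takes values in $(\Soc(C)\times\Soc(C))^n$. This subgroup is a direct product
	and acts trivially on $C^n$. By \eqref{eq:product}, the map $q\mapsto c_q$ is an injective homomorphism on the kernel.

	(2) The map $x\mapsto\ov x$ is $E(B)$-equivariant. By \eqref{eq:product}, the rule $q\cdot x=c_q(\ov x)\cdot x$ is therefore
	an action of $\widetilde Q_n(B)$ on $X^n$. By \eqref{eq:cocycle}, its image is $Q_n(X,r)$.
\end{proof}

For the converse direction we show that, when retraction does not terminate, a change in one coordinate can be passed
along arbitrarily many others.

\begin{lemma}\label{lem:chain}
	Assume that $\Ret^l(X,r)$ is not a singleton, where $l\geq1$. Then there exist $a_0,b_0,\dotsc,a_l,b_l,c_1,\dotsc,c_l\in X$
	with $a_l\ne b_l$, and $T_t\in\{R_{t-1,t},R_{t,t-1}\}$ for $1\leq t\leq l$, with the following property.
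	If the coordinates $t-1,t$ of a tuple are $(a_{t-1},c_t)$, respectively $(b_{t-1},c_t)$, then the coordinate $t$ of its
	image under $T_t$ is $a_t$, respectively $b_t$.
\end{lemma}

\begin{proof}
	Choose $a_0,b_0$ with distinct images in $\Ret^l(X,r)$. Suppose that $a_{t-1},b_{t-1}$ have distinct images in
	$\Ret^{l-t+1}(X,r)$. By the definition of the retract, there are $\theta\in\{\lambda,\rho\}$ and $c_t\in X$ such that
	$a_t=\theta_{a_{t-1}}(c_t)$ and $b_t=\theta_{b_{t-1}}(c_t)$ have distinct images in $\Ret^{l-t}(X,r)$.
	Take $T_t=R_{t-1,t}$ if $\theta=\lambda$, and $T_t=R_{t,t-1}$ if $\theta=\rho$.
\end{proof}

\begin{proposition}\label{prop:law}
	Let $(X,r)$ be a solution.
	\begin{enumerate}
		\item If $Q_{2^k+1}(X,r)$ is solvable of derived length at most $k$, then $(X,r)$ is a multipermutation solution
		of level at most $2^k$.
		\item If a reduced word of length $L\geq1$ is a law in $Q_{2L+1}(X,r)$, then $(X,r)$ is a multipermutation solution
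		of level at most $2L$.
	\end{enumerate}
\end{proposition}

\begin{proof}
	Put $l=2^k$ in (1) and $l=2L$ in (2). Suppose that $\Ret^l(X,r)$ is not a singleton, and take the elements given by
	Lemma~\ref{lem:chain}. We work in $Q=Q_{l+1}(X,r)$, with coordinates $0,\dotsc,l$.

	(1) For $i<j$, say that $g\in Q$ carries $i$ to $j$ if $g$ is a word in generators with indices in $\{i,\dotsc,j\}$ and
	there is $z\in X^{j-i}$ such that, on these coordinates, $g(a_i,z)$ ends with $a_j$ and $g(b_i,z)$ ends with $b_j$.
	Thus $T_t$ carries $t-1$ to $t$.

	Let $g$ carry $i$ to $j$ by means of $z$, and let $h$ carry $j$ to $j'$ by means of $z'$. Since $h$ does not involve the
	coordinate $i$, we can put $z''=h(z,z')$. Then $h^{-1}$ maps $(a_i,z'')$ to $(a_i,z,z')$, and $hg$ maps the latter to a tuple
	ending with $a_{j'}$. This last coordinate is not affected by $g^{-1}$. The same holds with $b$ in place of $a$.
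	Hence the commutator $g^{-1}hgh^{-1}$ carries $i$ to $j'$.

	By induction, the $k$-th derived subgroup of $Q$ contains an element carrying $0$ to $l$. It maps two tuples with the same
	last coordinate to tuples with different last coordinates. So it is not the identity, a contradiction.

	(2) In the given law, replace each variable by a product of two new variables, using different new variables for different
	old ones. We obtain a law $w=s_l^{\varepsilon_l}\dotsm s_1^{\varepsilon_1}$ of $Q$, where $\varepsilon_t=\pm1$ and
	consecutive variables $s_t,s_{t+1}$ are distinct. For each variable $s$ put
	\[g_s=\prod_{t:\,s_t=s}T_t^{\varepsilon_t}.\]
	The factors act on disjoint pairs of coordinates. Hence $h_t=g_{s_t}^{\varepsilon_t}$ is the product of $T_t$, a permutation
	involving only the coordinates below $t-1$, and a permutation $h_t'$ involving only the coordinates above $t$.

	Define tuples $z_t$, indexed by $t+1,\dotsc,l$, by descending recursion: $z_l$ is empty and
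	$z_{t-1}=(c_t,(h_t')^{-1}(z_t))$. By induction on $t$, the tuple $h_t\dotsm h_1(a_0,z_0)$ ends with $(a_t,z_t)$, and
	$h_t\dotsm h_1(b_0,z_0)$ ends with $(b_t,z_t)$. As in (1), the value $h_l\dotsm h_1$ of $w$ is not the identity,
	a contradiction.
\end{proof}

\begin{theorem}\label{thm:A}
	Let $(X,r)$ be a solution of arbitrary cardinality. The following properties are equivalent:
	\begin{enumerate}
		\item $(X,r)$ is a multipermutation solution.
		\item The groups $Q_n(X,r)$ are solvable of bounded derived length.
		\item The groups $Q_n(X,r)$ satisfy a common non-trivial law.
	\end{enumerate}
	If $(X,r)$ has level $m\geq1$ and $\delta$ is the largest derived length of these groups, then $\log_2m\leq\delta\leq m$.
\end{theorem}

\begin{proof}
	If $(X,r)$ has level $m$, then $\Soc_m(B)=B$ by Lemma~\ref{lem:ret}. By Lemma~\ref{lem:cover}, the group
	$\widetilde Q_n(B)$ and its quotient $Q_n(X,r)$ have derived length at most $m$. So (1) implies (2). Obviously (2) implies (3).
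	Proposition~\ref{prop:law} shows that (3) implies (1) and that $m\leq2^\delta$.
\end{proof}

The lower bound cannot be improved for any $m$.

\begin{example}\label{ex:dihedral}
	Let $X=\Z/2^m\Z$ and $r(x,y)=(2x-y,x)$. The retract is the same solution on $\Z/2^{m-1}\Z$, so the level is $m$.
	The maps $R_{ij}$ are linear and congruent to the identity modulo $2$. Hence the elements of the $k$-th derived subgroup
	of $Q_n(X,r)$ are congruent to the identity modulo $2^{2^k}$. Therefore $\delta=\lceil\log_2m\rceil$.
\end{example}

\section{Polyaffine solutions}\label{sec3}

From now on all solutions are finite.

\begin{definition}
	A surjective morphism of solutions $f\colon(X,r)\to(Y,s)$ is an \emph{affine extension} if there exist a finite vector space $V$
	over a prime field and a map $v\colon X\to V$, injective on each fibre of $f$, with the following property. For all $y,y'\in Y$
	there is an affine map $\varphi_{y,y'}\colon V^2\to V^2$ such that
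	\[(v\times v)(r(x,x'))=\varphi_{y,y'}(v(x),v(x'))\]
	whenever $f(x)=y$ and $f(x')=y'$. A solution is \emph{polyaffine} if its morphism onto the singleton is a composite of
	affine extensions.
\end{definition}

Note that the image of a fibre is not required to be all of $V$.

A polynomial function of a skew brace $C$ is a map $C^k\to C$ built from coordinate projections and constants by means of the
two group operations and their inversions. It induces a polynomial function on every quotient of $C$. If $I$ is an abelian ideal
of prime exponent $p$, then we regard each coset $a+I$ as an affine space over $\F_p$ through $i\mapsto a+i$. This structure
does not depend on the representative $a$.

\begin{lemma}\label{lem:affine}
	Let $I$ be an abelian ideal of prime exponent of a skew brace $C$. Every polynomial function of $C$ restricts to an affine map
	from any product of cosets of $I$ to a coset of $I$.
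\end{lemma}

\begin{proof}
	For $i,j\in I$ we have
	\[(a+i)+(b+j)=(a+b)+((-b+i+b)+j),\qquad-(a+i)=-a+(a-i-a).\]
	Conjugation is linear on $I$, so addition and additive inversion are affine. The operations $+$ and $\circ$ coincide on $I$.
	Hence the same computation in $(C,\circ)$ shows that multiplication and multiplicative inversion are affine with respect
	to the parametrizations $i\mapsto a\circ i$. Since $a\circ i=a+\lambda_a(i)$ and $\lambda_a$ is linear on $I$, both
	parametrizations define the same affine structure. The result follows by composition.
\end{proof}

\begin{proposition}\label{prop:polyaffine}
	If $B=\GG(X,r)$ is soluble, then $(X,r)$ is polyaffine.
\end{proposition}

\begin{proof}
	Take a chain \eqref{eq:series} in $B$ with factors of prime exponent. Both components of $r_C$ are polynomial functions of $C$.
	So each morphism $X_{B/I_{j-1}}\to X_{B/I_j}$ is an affine extension with $V=I_j/I_{j-1}$, by Lemma~\ref{lem:affine}.

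	It remains to consider $X\to X_B$. Let $V$ be the $\F_2$-space with basis $X$ and let $v$ be the inclusion. On the product of the
	fibres over $a,b\in X_B$, the map $r$ is $(x,y)\mapsto(\lambda_a(y),\rho_b(x))$. It extends to a linear map of $V^2$.
\end{proof}

Let $\mu_n(X,r)$ denote the largest order of a composition factor of $Q_n(X,r)$, with the value $1$ if this group is trivial.

\begin{proposition}\label{prop:upper}
	If $(X,r)$ is polyaffine, then $\mu_n(X,r)\leq2^{O(n^2)}$.
\end{proposition}

\begin{proof}
	Let $f\colon(X,r)\to(Y,s)$ be an affine extension with $V$ defined over $\F_p$. By induction, it is enough to bound the
	composition factors of the kernel $K$ of $Q_n(X,r)\to Q_n(Y,s)$.

	Identify each fibre $\Phi$ of $X^n\to Y^n$ with a subset of $V^n$ by means of $v$. Each $R_{ij}$ maps a fibre to a fibre by the
	restriction of an affine map of $V^n$. The same is then true of every element of $Q_n(X,r)$, because this group is finite and
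	so is generated by the $R_{ij}$ as a monoid. An element of $K$ permutes $\Phi$. Its restriction to $\Phi$ therefore extends
	uniquely to an affine bijection of the affine span $W_\Phi$ of $\Phi$. Thus $K$ embeds in $\prod_\Phi\AGL(W_\Phi)$.
	Each composition factor of $K$ is a section of some $\AGL(W_\Phi)$, and so has order at most $p^{N(N+1)}$, where $N=n\dim V$.
\end{proof}

\section{Sections of $Q_n(X,r)$}\label{sec4}

Throughout this section $C$ is a quotient of $B=\GG(X,r)$, $Y=X_C$ and $d=|C|$. We write $Q_n(Y)$ for the group attached to
the solution $Y$. It is a quotient of $Q_n(X,r)$. Put
\[P=\gr(\lambda_y,\hl_y:y\in Y)\subseteq\Aut(C,+).\]
This group preserves $Y$ and contains $\lambda_a$, $\hl_a$ and $\alpha_a$ for all $a\in C$.

The map $R$ changes both of its arguments. Our first step is to let one argument act on the other while staying unchanged.
For $y\in Y$ define $\kappa(y)=(y_1,\dotsc,y_d)$ by
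\[y_1\circ\dotsb\circ y_k=ky\qquad(1\leq k\leq d).\]
Then $y_k=\lambda_{(k-1)y}^{-1}(y)\in Y$ and $y_1=y$. In the involutive case these are the words underlying Dehornoy's class
\cite{De} and the cabling of Lebed, Ram\'irez and Vendramin \cite{LRV}. For conjugation in a group, data is stored in a similar way in
tuples with trivial product in \cite{Mo}.

\begin{lemma}\label{lem:cable}
	For $x,y\in Y$ we have
	\begin{align*}
		R_{0,d}\dotsm R_{0,1}(x,\kappa(y))&=(x,\kappa(\lambda_x(y))),\\
		R_{d,0}^{-1}\dotsm R_{1,0}^{-1}(x,\kappa(y))&=(x,\kappa(\hl_x(y))).
	\end{align*}
\end{lemma}

\begin{proof}
	Put $x_0=x$ and $(x_k,y_k')=R(x_{k-1},y_k)$. Let $u_k=y_1'\circ\dotsb\circ y_k'$, with $u_0=0$.
	Since $x_{k-1}\circ y_k=y_k'\circ x_k$, we have $x\circ(ky)=u_k\circ x_k$. Consequently,
	\[u_k=u_{k-1}+\lambda_{u_{k-1}}\lambda_{x_{k-1}}(y_k)=u_{k-1}+\lambda_x\lambda_{(k-1)y}(y_k)=u_{k-1}+\lambda_x(y).\]
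	So $u_k=k\lambda_x(y)$, that is, $(y_1',\dotsc,y_d')=\kappa(\lambda_x(y))$. As $dy=u_d=0$, we also get $x_d=x$.
	The second formula is the first one for the opposite skew brace, which has the same map $\kappa$.
\end{proof}

We apply $\kappa$ to tuples coordinatewise. Let $S\subseteq Y^k$. A map $g\colon S\to Y^k$ is called \emph{realizable} if there
exist $s\geq0$, an auxiliary tuple $c\in Y^s$ and $q\in Q_{d(k+s)}(Y)$ such that
\[q(\kappa(x),\kappa(c))=(\kappa(g(x)),\kappa(c))\quad\text{for all }x\in S.\]
Composites of realizable maps are realizable, as one sees by juxtaposing the auxiliary tuples. Since $R_{ij}$ is available for all
$i\ne j$, a realizable map may be applied to any $k$ distinct coordinates of a longer tuple, always with the same auxiliary tuple.

\begin{lemma}\label{lem:section}
	Let $\varnothing\ne U\subseteq Y$ and let $\Pi$ be a set of realizable permutations of $U^k$. For $n\geq k$, let
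	$H_n\subseteq\Sym(U^n)$ be generated by the maps applying an element of $\Pi$ to some $k$ distinct coordinates.
	Then there is $s\geq0$ such that $H_n$ is a section of $Q_{d(n+s)}(X,r)$ for all $n\geq k$.
\end{lemma}

\begin{proof}
	As $\Pi$ is finite, its elements have a common auxiliary tuple $c\in Y^s$. The stabilizer of the set
	$\kappa(U^n)\times\{\kappa(c)\}$ in $Q_{d(n+s)}(Y)$ induces on this set a group containing a copy of $H_n$.
\end{proof}

Next we produce realizable maps. Let $\CC_k$ be the smallest subgroup of $\Map(Y^k,P)$, under pointwise multiplication,
that contains the maps
\[x\mapsto\lambda_{w(x)}\quad\text{and}\quad x\mapsto\hl_{w(x)}\]
whenever $w\colon Y^k\to Y$ is a coordinate projection or has the form
\begin{equation}\label{eq:writable}
	w(x)=f(x)(c)\quad\text{with }f\in\CC_k,\ c\in Y.
\end{equation}
We call the elements of $\CC_k$ \emph{controls} and the maps \eqref{eq:writable} \emph{writable}. Constant maps to $Y$ are
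writable, and hence constant maps to $P$ are controls. If $f$ is a control and $w$ is writable, then $x\mapsto f(x)(w(x))$ is
writable. Two further properties follow by induction on the construction of a control.
\begin{enumerate}
	\item[(W1)] Substituting projections or writable maps for the variables turns a control into a control, and a writable map
	into a writable map.
	\item[(W2)] For a control $f$, the map $(x,y)\mapsto f(x)(y)$ is the restriction of a polynomial function of $C$.
	Hence so is every writable map.
\end{enumerate}

\begin{lemma}\label{lem:control}
	For $f\in\CC_k$, the permutation $(x,y)\mapsto(x,f(x)(y))$ of $Y^{k+1}$ is realizable.
\end{lemma}

\begin{proof}
	The maps $f$ with this property are closed under multiplication, so they form a subgroup of the finite group $\Map(Y^k,P)$.
	It contains $x\mapsto\lambda_{x_i}$ and $x\mapsto\hl_{x_i}$ by Lemma~\ref{lem:cable}, because the first entry of
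	$\kappa(x_i)$ is $x_i$. Suppose that it contains $f$, and let $w(x)=f(x)(c)$ and $\theta\in\{\lambda,\hl\}$. Then each step in
	\[(x,y,c)\mapsto(x,y,w(x))\mapsto(x,\theta_{w(x)}(y),w(x))\mapsto(x,\theta_{w(x)}(y),c)\]
	is realizable. Adding $c$ to the auxiliary tuple, we see that the subgroup contains $x\mapsto\theta_{w(x)}$.
	Hence it contains $\CC_k$.
\end{proof}

For $U\subseteq Y$, a map $U^k\to U$ is called \emph{writable on} $U$ if it is the restriction of a writable map.
The following lemma adapts Bennett's method of erasing the input of a reversible computation \cite{Be}.

\begin{lemma}\label{lem:bennett}
	Let $\varnothing\ne U\subseteq Y$ be such that $\id_U$ is writable on $U$. Let $\pi\in\Sym(U^k)$.
	If all components of $\pi$ and $\pi^{-1}$ are writable on $U$, then $\pi$ is realizable.
\end{lemma}

\begin{proof}
	The image of a writable map lies in one $P$-orbit, and hence so does $U$. Fix $u\in U$. If the map \eqref{eq:writable} takes a
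	value in $U$, then $c$ lies in the orbit of $u$. After multiplying $f$ by a constant, we may thus assume that $c=u$.
	Put $o=(u,\dotsc,u)\in U^k$. By Lemma~\ref{lem:control}, for each $g\in\{\pi,\pi^{-1},\id\}$ the map
	$(x,o)\mapsto(x,g(x))$, where $x\in U^k$, is realizable, and so is its inverse. Therefore each step in
	\[(x,o)\mapsto(x,\pi(x))\mapsto(o,\pi(x))\mapsto(\pi(x),\pi(x))\mapsto(\pi(x),o)\]
	is realizable. It remains to add $o$ to the auxiliary tuple.
\end{proof}

We now choose $C$ and $U$. In the next proof, the passage to the image of an idempotent map is taken from tame congruence
theory \cite{HM}.

\begin{proposition}\label{prop:linear}
	Assume that $B$ is soluble and that $(X,r)$ is not a multipermutation solution. Then there exist a prime $p$ and integers
	$d,s$ such that $\SL_k(\F_p)$ is a section of $Q_{d(k+s)}(X,r)$ for all $k\geq2$.
\end{proposition}

\begin{proof}
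	Let $C$ be the quotient of $B$ by the largest of the ideals $\Soc_i(B)$. Then $\Soc(C)=0$, and $|Y|\geq2$ by Lemma~\ref{lem:ret}.
	If $y,y'\in Y$ are distinct, then $y^{-1}\circ y'\notin\Soc(C)$. As $Y$ generates $(C,+)$, there are $\theta\in\{\lambda,\hl\}$
	and $c\in Y$ with $\theta_y(c)\ne\theta_{y'}(c)$. So every ordered pair of distinct elements is sent to such a pair by some
	writable map $Y\to Y$. Iterating, we meet some pair twice. By (W1), there is therefore a writable map $Y\to Y$ with two fixed points.
	Some power $e$ of it is idempotent. Put $U_0=e(Y)$. Then $|U_0|\geq2$ and $e$ is the identity on $U_0$.

	Write $e(x)=f(x)(c)$ with $f\in\CC_1$ and $c\in Y$, and consider the writable map
	\[w(x,y,z)=e\bigl(f(x)f(y)^{-1}(e(z))\bigr).\]
	It takes values in $U_0$. Since $f(y)^{-1}(e(y))=c$, we have
	\begin{equation}\label{eq:malcev}
		w(x,x,z)=z\quad\text{and}\quad w(x,y,y)=x\qquad(x,y,z\in U_0).
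	\end{equation}

	Take a chain \eqref{eq:series} in $C$ with factors of prime exponent. Let $j$ be minimal such that some coset of $I_j$
	contains two elements of $U_0$. Then $j\geq1$. Let $U$ be the intersection of $U_0$ with such a coset, and fix $u\in U$.
	By (W2), the map $w$ respects congruence modulo $I_j$. As $w(u,u,u)=u$, we get $w(U^3)\subseteq U$.

	Let $p$ be the exponent of $V=I_j/I_{j-1}$. By the minimality of $j$, the set $U$ maps injectively into a coset of $V$ in $C/I_{j-1}$.
	Taking $u$ as the origin, we identify $U$ with a subset of $V$ containing $0$. For the rest of the proof, sums are taken in $V$.
	By (W2) and Lemma~\ref{lem:affine}, there are linear maps $\beta_1,\beta_2,\beta_3$ of $V$ such that
	\[w(x,y,z)=\beta_1(x)+\beta_2(y)+\beta_3(z)\qquad(x,y,z\in U).\]
	By \eqref{eq:malcev}, we have $w(x,0,0)=w(0,0,x)=x$ and $w(x,x,0)=0$ for $x\in U$. Hence $w(x,y,z)=x-y+z$ on $U^3$.
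	So $U$ is a non-zero subspace of $V$, and the maps $x+y=w(x,0,y)$ and $y-x=w(0,x,y)$ are writable on $U$. So is $\id_U=e|_U$.

	By Lemma~\ref{lem:bennett}, the permutation $(x,y)\mapsto(x,x+y)$ of $U^2$ is realizable. The elementary matrices generate
	$\SL_k(\F_p)$, and this group acts faithfully on $U^k$. The result follows from Lemma~\ref{lem:section}.
\end{proof}

In the insoluble case we use commutators to form conjunctions, as Maurer and Rhodes \cite{MR} did for simple groups.

\begin{proposition}\label{prop:universal}
	Assume that $B$ is not soluble. Then there exist integers $d,s$ such that the symmetric group of degree $2^k$ is a section of
	$Q_{d(2k+s)}(X,r)$ for all $k\geq2$.
\end{proposition}

\begin{proof}
	A maximal chain of ideals of $B$ has a non-abelian factor. So we can choose the quotient $C$ to have a minimal non-zero ideal $I$
	that is not abelian. By minimality, $I\cap\Soc(C)=0$.

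	Let $\Ss_l$ be the set of finite pointwise sums of writable maps $Y^l\to Y\subseteq C$. As $C$ is finite, it is an additive subgroup
	of $\Map(Y^l,C)$. It contains all constant maps. It is stable under the pointwise action of controls, because $P$ consists of
	additive automorphisms. We claim that, for $g\in\Ss_l$, the maps $\alpha_g\colon x\mapsto\alpha_{g(x)}$ and
	$\lambda_g\colon x\mapsto\lambda_{g(x)}$ are controls. Indeed, suppose this holds for $g$ and let $w$ be writable.
	Then $w'=\lambda_g^{-1}(w)$ is writable and
	\[\alpha_{g+w}=\alpha_g\hl_w\lambda_w^{-1},\qquad\lambda_{g+w}=\lambda_g\lambda_{w'}.\]
	The claim follows by induction. Thus $\hl_g=\alpha_g\lambda_g$ is a control as well. Moreover,
	$g\circ h=g+\lambda_g(h)\in\Ss_l$ for $g,h\in\Ss_l$. So $\Ss_l$ is a skew brace under the pointwise operations.

	Fix $0\ne t\in I$. Since $t\notin\Soc(C)$, there exist $\theta\in\{\lambda,\hl\}$ and $a\in Y$ such that $b=\theta_t(a)\ne a$.
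	Put $U=\{a,b\}$ and
	\[J_l=\{g(b,\dotsc,b):g\in\Ss_l\text{ vanishes at all other points of }U^l\}.\]
	The maps $g$ in this definition form an ideal of $\Ss_l$, and evaluation at $(b,\dotsc,b)$ is a surjective homomorphism
	$\Ss_l\to C$. Hence $J_l$ is an ideal of $C$. We show that $J_1$ and $J_2$ contain $I$.

	The elements $a$ and $b$ are congruent modulo $I$. So $a^{-1}\circ b$ is a non-zero element of $I$ and is not in $\Soc(C)$.
	Thus $\theta'_a(c)\ne\theta'_b(c)$ for some $\theta'\in\{\lambda,\hl\}$ and $c\in Y$. The map
	$x\mapsto-\theta'_a(c)+\theta'_x(c)$ belongs to $\Ss_1$, vanishes at $a$, and takes a non-zero value in $I$ at $b$.
	By minimality, $I\subseteq J_1$. For each $u\in I$ choose $g_u\in\Ss_1$ with $g_u(a)=0$ and $g_u(b)=u$. For $u,v\in I$, the maps
	\[(x,y)\mapsto g_u(x)+g_v(y)-g_u(x)-g_v(y),\qquad(x,y)\mapsto\lambda_{g_u(x)}(g_v(y))-g_v(y)\]
	belong to $\Ss_2$ and vanish if $x=a$ or $y=a$. Hence $J_2\cap I$ contains $u+v-u-v$ and $\lambda_u(v)-v$.
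	Since $I$ is not abelian, not all of these elements are zero. So $I\subseteq J_2$.

	Choose $h\in\Ss_2$ with $h(b,b)=t$ and $h=0$ on the rest of $U^2$. Read $a$ as false and $b$ as true. The writable maps
	\[x\mapsto\theta_{g_t(x)}(a),\qquad x\mapsto\theta_{t-g_t(x)}(a),\qquad(x,y)\mapsto\theta_{h(x,y)}(a)\]
	restrict on $U$ to the identity, negation and conjunction. By (W1), every map $U^l\to U$ is therefore writable on $U$.
	By Lemma~\ref{lem:bennett}, every permutation of $U^3$ is realizable. Apply Lemma~\ref{lem:section} with $\Pi=\Sym(U^3)$.
	It remains to show that $\Sym(U^k)$ is a section of the resulting group $H_{2k}$.

	Consider two points of $U^k$ that differ only in the coordinate $i$. They are singled out by prescribing the other $k-1$ coordinates.
	Starting from a tuple in $U^k\times\{a\}^k$, record in the coordinate $k+j$, successively for $j=1,\dotsc,k-1$, whether the first
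	$j$ of these prescriptions hold. Then negate the coordinate $i$ if the last record is true, and undo the records in reverse order.
	Each of these steps negates one coordinate under a condition on at most two others, so it belongs to $H_{2k}$.
	Their product preserves $U^k\times\{a\}^k$ and induces the transposition of the two given points.
	These transpositions generate $\Sym(U^k)$, because the graph of the $k$-cube is connected.
\end{proof}

\section{Composition factors of $Q_n(X,r)$}\label{sec5}

We can now prove the trichotomy. The implied constants depend on the solution. The classification of finite simple groups is used
only for the last assertion of case (3).

\begin{theorem}\label{thm:B}
	Let $(X,r)$ be a finite solution. Put $Q_n=Q_n(X,r)$ and let $\mu_n$ be the largest order of a composition factor of $Q_n$.
	Exactly one of the following holds.
	\begin{enumerate}
		\item $(X,r)$ is a multipermutation solution. Then all $Q_n$ are solvable and $\mu_n\leq|\GG(X,r)|$.
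		\item $(X,r)$ is not a multipermutation solution and the skew brace $\GG(X,r)$ is soluble. Then $\mu_n=2^{\Theta(n^2)}$.
		There are a prime $p$ and $\varepsilon>0$ such that $\SL_{\lfloor\varepsilon n\rfloor}(\F_p)$ is a section of $Q_n$ for all large $n$.
		\item The skew brace $\GG(X,r)$ is not soluble. Then $\mu_n=2^{2^{\Theta(n)}}$. There is $\varepsilon>0$ such that, for all
		large $n$, the symmetric group of degree $2^{\lfloor\varepsilon n\rfloor}$ is a section of $Q_n$. Moreover, $Q_n$ then has an
		alternating composition factor of at least this degree.
	\end{enumerate}
\end{theorem}

\begin{proof}
	By Lemma~\ref{lem:ret}, the skew brace $B=\GG(X,r)$ of a multipermutation solution is soluble. So the three cases are exclusive
	and exhaustive. In case (1), Lemmas~\ref{lem:ret} and~\ref{lem:cover} show that every composition factor of $Q_n$ has prime order
	dividing $|B|$.

	Recall that a simple section of a finite group is a section of one of its composition factors. In case (2),
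	Proposition~\ref{prop:linear} provides the section $\SL_k(\F_p)$ with $k=\lfloor\varepsilon n\rfloor$. For $k\geq3$ we get
	$\mu_n\geq|\PSL_k(\F_p)|\geq p^{k(k-1)/2}$. The upper bound follows from Propositions~\ref{prop:polyaffine} and~\ref{prop:upper}.

	In case (3), Proposition~\ref{prop:universal} provides the symmetric section of degree $2^k$ with $k=\lfloor\varepsilon n\rfloor$.
	For $k\geq3$, some composition factor $S$ of $Q_n$ has $\Alt(2^k)$ as a section. Hence
	\[(2^k)!/2\leq|S|\leq\mu_n\leq(|X|^n)!,\]
	which gives the growth of $\mu_n$.

	By passing to orbits and blocks, one sees that $S$ is a composition factor of a primitive permutation group of some degree
	$D\leq|X|^n$. By a theorem of Mar\'oti \cite[Theorem~1.1]{Ma}, such a group is one of four Mathieu groups, or has order at most
	$D^{1+\log_2D}$, or lies between $\Alt(m)^l$ and $\Sym(m)\wr\Sym(l)$ for some $m$ and some $l\leq\log_2D$.
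	In all cases its non-alternating composition factors have order at most $2^{O(n^2)}$. Therefore $S$ is alternating for large $n$,
	and its degree is at least $2^k$.
\end{proof}

Every finite group embeds in a symmetric group and in some $\SL_k(\F_p)$. So for finite solutions the uniform bound in
Theorem~\ref{thm:A} is not needed.

\begin{corollary}\label{cor:solvable}
	A finite solution $(X,r)$ is a multipermutation solution if and only if all groups $Q_n(X,r)$ are solvable.
	Otherwise every finite group is a section of some $Q_n(X,r)$.
\end{corollary}

The statement of the next consequence does not involve the groups $Q_n(X,r)$.

\begin{corollary}\label{cor:soluble}
	Let $(X,r)$ be a finite solution. The following properties are equivalent:
	\begin{enumerate}
		\item The skew brace $G(X,r)$ is soluble.
		\item The skew brace $\GG(X,r)$ is soluble.
		\item $(X,r)$ is polyaffine.
	\end{enumerate}
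\end{corollary}

\begin{proof}
	The equivalence of (1) and (2) was noted in Section~\ref{sec1}, and (2) implies (3) by Proposition~\ref{prop:polyaffine}.
	By Proposition~\ref{prop:upper}, a polyaffine solution cannot be in case (3) of Theorem~\ref{thm:B}.
\end{proof}

We can also decide when the groups $Q_n(X,r)$ are nilpotent.

\begin{corollary}
	Let $(X,r)$ be a finite solution. All groups $Q_n(X,r)$ are nilpotent if and only if $(X,r)$ is a multipermutation solution
	and the multiplicative group of $B=\GG(X,r)$ is nilpotent.
\end{corollary}

\begin{proof}
	Assume that all $Q_n(X,r)$ are nilpotent. By Corollary~\ref{cor:solvable}, $(X,r)$ is a multipermutation solution.
	Put $d=|B|$ and $W=\{w\in X^d:\ov{w_1}\circ\dotsb\circ\ov{w_d}=0\}$. This set contains all constant tuples.
	For $w\in W$ we have $\rho_{w_d}\dotsm\rho_{w_1}=\id$. So $R_{0,d}\dotsm R_{0,1}$ maps $(x,w)$ to a tuple $(x,w')$ with
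	$w_1'=\lambda_x(w_1)$. From $\ov x\circ\ov{w_1}\circ\dotsb\circ\ov{w_d}=\ov{w_1'}\circ\dotsb\circ\ov{w_d'}\circ\ov x$ we get $w'\in W$.
	Using one auxiliary coordinate for each $x\in X$ and projecting $W$ onto its first coordinate, we see that $\gr(\lambda_x:x\in X)$
	is a section of $Q_{d+|X|}(X,r)$. Hence it is nilpotent. The same argument for $r^{-1}$ shows that $\gr(\hl_x:x\in X)$ is nilpotent.
	By \eqref{eq:kernel}, the group $(B,\circ)$ embeds in the direct product of these two groups.

	Conversely, assume that $(X,r)$ is a multipermutation solution and $(B,\circ)$ is nilpotent. By Lemma~\ref{lem:ret}, the group
	$(B,+)$ is nilpotent too. Its Sylow subgroups $B_p$ are $\lambda$-invariant. So they are also the Sylow subgroups of $(B,\circ)$,
	and $B=\prod_pB_p$ as a skew brace. Hence $\widetilde Q_n(B)$ embeds in $\prod_p\widetilde Q_n(B_p)$.
	By Lemma~\ref{lem:cover}, each $\widetilde Q_n(B_p)$ is a finite $p$-group and $Q_n(X,r)$ is nilpotent.
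\end{proof}

We conclude by showing that cases (2) and (3) of Theorem~\ref{thm:B} occur for involutive solutions. For these the structure group
is always solvable, and the braid group acts on $X^n$ through $\Sym(n)$.

\begin{example}
	Let $X=\F_2^2$, $\varphi=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and
	$\psi=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. Define
	\[\lambda_x^{-1}(y)=\varphi(x)+\psi(y),\qquad r(x,y)=(\lambda_x(y),\lambda_{\lambda_x(y)}^{-1}(x)).\]
	Since $\varphi\psi-\psi\varphi=\varphi^2$, this is an involutive solution. It is irretractable because $\varphi$ is invertible,
	and it is polyaffine because $r$ is linear. So it belongs to case (2).
\end{example}

\begin{example}
	Let $C$ be a finite simple non-trivial skew brace with abelian additive group. Such braces were first constructed by
	Bachiller \cite{Ba2}. Then $\Soc(C)=0$, so the involutive solution $(C,r_C)$ has permutation skew brace isomorphic to $C$.
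	Hence it belongs to case (3). Although both groups of $C$ are solvable, $Q_n(C,r_C)$ has alternating composition factors
	whose degree grows exponentially with $n$.
\end{example}

In case (2) we have determined the size of the largest composition factors, but not their isomorphism types.

\begin{problem}
	Determine the composition factors of $Q_n(X,r)$, for large $n$, when $(X,r)$ is polyaffine.
\end{problem}

\end{document}
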